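# A short self-contained proof of Kakde's description of $K_1(\mathbb Z_p[G])$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite $p$-group $G$, Kakde described $K_1(\mathbb Z_p[G])$, modulo $p$-power torsion, by norm relations and congruences among abelian subquotients of $G$. We give a short proof for every prime $p$. It does not use Oliver's exact sequence or Wall's theorem on torsion. We assume only that $\mathbb Z_p[G]$ is a local ring, together with elementary properties of finite $p$-groups and of the series $\log$ and $\exp$.

## 1. Introduction

### The theorem

Let $p$ be any prime, $G$ a finite $p$-group, and $\Lambda=\mathbb Z_p[G]$. Write $\tilde K_1(R)$ for $K_1(R)$ modulo its $p$-power torsion. On any group ring over $\mathbb Z_p$, let $\varepsilon$ be the augmentation modulo $p$. For $H\le G$, let
$$\theta_H:K_1(\Lambda)\to K_1(\mathbb Z_p[H])\to \mathbb Z_p[H^{ab}]^\times$$
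be the norm followed by abelianisation. These maps induce
$$\tilde\theta:\tilde K_1(\Lambda)\to\prod_{H\le G}\tilde K_1(\mathbb Z_p[H^{ab}]).$$

The letters $P$ and $Q$ always denote cyclic subgroups of $G$. We recall the definitions of [K1].

- If $[H',H']\le H\le H'\le G$, put $B=H/[H',H']$. There is a norm $\mathrm{nr}:\mathbb Z_p[H'^{ab}]^\times\to\mathbb Z_p[B]^\times$ and a projection $\pi:\mathbb Z_p[H^{ab}]\to\mathbb Z_p[B]$.
- $T_P$ is the image of the map $a\mapsto\sum_{s\in N_G(P)/P}sas^{-1}$ on $\mathbb Z_p[P]$. It is an ideal in the ring of $N_G(P)$-invariants.
- For $Q\ne1$ and $x\in\mathbb Z_p[Q]^\times$, put $\alpha_Q(x)=x^p/\mathrm{nr}(x)$, with the norm taken to $\mathbb Z_p[Q^p]$. This norm is the product of the twists of $x$ by the $p$ characters of $Q/Q^p$, which is how [K1] writes it. Put $\alpha_1(x)=x$.
- For a tuple $(x_H)_{H\le G}$, put
$$u_H=\prod_{Q:\ Q^p\le H}\mathrm{ver}\bigl(\alpha_Q(x_Q)\bigr)^{|Q^p|},\qquad r_H=x_H^{p|H|}/u_H.$$
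Here $\mathrm{ver}:\mathbb Z_p[Q]\to\mathbb Z_p[H^{ab}]$ is the ring map induced by $g\mapsto g^p$.

The operations on units are homomorphisms, so they pass to $\tilde K_1$. Let $\Psi^G$ be the group of tuples $(x_H)\in\prod_H\tilde K_1(\mathbb Z_p[H^{ab}])$ satisfying:

- **(M1)** $\mathrm{nr}(x_{H'})=\pi(x_H)$ whenever $[H',H']\le H\le H'$.
- **(M2)** $x_{gHg^{-1}}=gx_Hg^{-1}$ for all $g\in G$ and $H\le G$.
- **(M3)** $x_H^{p|H|}\equiv u_H \pmod{\ker\varepsilon}$ for all $H\le G$.
- **(M4)** $x_P^{p|P|}\equiv u_P \pmod{p|P|T_P}$ for all cyclic $P\le G$.

A congruence modulo $I$ between classes in $\tilde K_1$ means that their ratio has a representative in $1+I$. The remark in §5 shows that asking for literal congruences between representatives defines the same group.

**Theorem** (Kakde [K1]). *The map $\tilde\theta$ is an isomorphism from $\tilde K_1(\mathbb Z_p[G])$ onto $\Psi^G$.*

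### Previous proofs

The proof in [K1] follows a strategy of Kato. It first identifies $\mathbb Z_p[\mathrm{Conj}\,G]$ with an additive analogue $\Phi^G$ of $\Psi^G$, using explicit inverse maps, and transports the $p$-th power operator to $\Phi^G$. It then constructs a second integral logarithm $\mathcal L:\Psi^G\to\Phi^G$, computes its kernel, and compares it with the integral logarithm of Oliver and M. Taylor. It quotes:

- the theory of logarithms on relative $K_1$ [O, Theorems 2.8, 2.9] and their compatibility with norms [OT];
- the integrality theorem [O, Theorem 6.2];
- Oliver's exact sequence, which gives the kernel and cokernel of the integral logarithm [O, Theorem 6.6];
- Wall's determination of the torsion in $K_1(\Lambda)$ ([W], [O, Theorem 7.3]).

Kakde [K2] proved an analogue for one-dimensional $p$-adic Lie groups with $p$ odd, and Schneider and Venjakob [SV] gave a detailed and partly simplified account of it. Both keep this structure and rely on Oliver's sequence. I know of no proof of the Theorem that avoids it. The present paper concerns finite groups only.

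### What is new

The theorem is Kakde's, and the contribution here is the proof. It rests on three changes.

1. We take the *ordinary* logarithm of a tuple and record it as one class function $y$ on $G$. In these coordinates norms become restriction, and (M4) becomes a single congruence for each conjugacy class. The group $\Phi^G$, the inverse maps, the transported power operator, and $\mathcal L$ with its kernel all disappear.
2. A tuple already contains a unit $x_G$ of $\mathbb Z_p[G^{ab}]$. We construct the preimage by an induction that starts at $G^{ab}$, where there is nothing to prove. Each step is one exponential. We never determine the cokernel of the integral logarithm or the torsion of $K_1$, even for abelian groups.
3. For integrality we reduce by density to sums of group elements. The terms with $p$ in the denominator then cancel exactly.

Several ideas are borrowed. The operator $1-\varphi/p$, the rotation of words, and the use of a central commutator of order $p$ come from Oliver and Taylor ([O, Chapter 6], [T]). Lemmas 3–5 are known in substance; see also [CPT, Theorem 1.4 and §2], where the determinant argument of Lemma 1 and the approximation step of Lemma 5 appear. The maximal-subgroup induction in Proposition 2 is from [K1]. No result of these sources is assumed below.

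## 2. Logarithms and class functions

We use the following standard facts, which hold for every finite $p$-group.

The ring $\Lambda$ is local with maximal ideal $J=\ker\varepsilon$, and some power of $J$ lies in $p\Lambda$. Hence $\Lambda^\times=\mu_{p-1}\times(1+J)$, and $x^{p^n}\to1$ for $x\in1+J$. By row reduction, $\Lambda^\times\to K_1(\Lambda)$ is onto. It is bijective if $G$ is abelian.

The usual series defines a continuous map $\log:1+J\to\mathbb Q_p[G]$, additive on commuting elements. Extend it by $\log(\zeta x)=\log x$ for $\zeta\in\mu_{p-1}$. If $S\subset\Lambda$ is a $\mathbb Z_p$-submodule closed under multiplication, then
$$\log\text{ and }\exp\text{ are inverse bijections between }1+p^2S\text{ and }p^2S.\tag{1}$$
In particular, an element of $1+J$ with logarithm $0$ has $p$-power order. So for an abelian $p$-group $A$,
$$(\varepsilon,\log):\tilde K_1(\mathbb Z_p[A])\to\mathbb F_p^\times\times\mathbb Q_p[A]\quad\text{is an injective homomorphism.}\tag{2}$$

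Let $V=\mathbb Q_p[\mathrm{Conj}\,G]$ and $V_0=\mathbb Z_p[\mathrm{Conj}\,G]$ be the free modules on the conjugacy classes. Let $a\mapsto[a]$ be the natural linear map $\mathbb Q_p[G]\to V$. Define $\ell:\Lambda^\times\to V$ and linear operators $\varphi,D$ on $V$ by
$$\ell(x)=[\log x],\qquad \varphi[g]=[g^p],\qquad D=1-\varphi/p.$$

We identify $y\in V$ with the unique class function $g\mapsto y(g)$ such that
$$y=\frac1{|G|}\sum_{g\in G}y(g)[g].$$
The coefficient of the class $[g]$ in $y$ is then $y(g)/|C_G(g)|$. Thus
$$y\in V_0\iff y(g)\in|C_G(g)|\,\mathbb Z_p\ \text{ for all }g,\qquad\text{and}\qquad(\varphi y)(h)=\sum_{g^p=h}y(g).\tag{3}$$
For $H\le G$, put
$$\beta_H(y)=\frac1{|H|}\sum_{h\in H}y(h)\,\bar h\ \in\mathbb Q_p[H^{ab}].$$
The elements $\beta_P(y)$ with $P$ cyclic determine $y$. The element $\beta_G(y)$ is the natural image of $y$ in $\mathbb Q_p[G^{ab}]$.

**Lemma 1.** *For $x\in\Lambda^\times$ and $H\le G$, we have $\varepsilon(\theta_H(x))=\varepsilon(x)$ and $\log\theta_H(x)=\beta_H(\ell(x))$. The map $\ell$ is a homomorphism.*

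*Proof.* For $\zeta\in\mu_{p-1}$ we have $\theta_H(\zeta)=\zeta^{[G:H]}=\zeta$, so we may assume $x\in1+J$. Let $M(a)$ be the matrix of right multiplication by $a$ on the free $\mathbb Z_p[H^{ab}]$-module $\mathbb Z_p[H^{ab}]\otimes_{\mathbb Z_p[H]}\Lambda$, and extend $M$ linearly to $\mathbb Q_p[G]$. By definition, $\theta_H(x)=\det M(x)$.

A basis of this module is given by representatives $s$ of $H\backslash G$, and $sg=(sgs^{-1})s$. Hence
$$\operatorname{Tr}M(g)=\frac1{|H|}\sum_{s\in G:\ sgs^{-1}\in H}\overline{sgs^{-1}}=\beta_H([g]),$$
because the class function of $[g]$ is $h\mapsto\#\{s\in G:sgs^{-1}=h\}$.

Apply any character $H^{ab}\to\overline{\mathbb Q}_p^\times$ to $M(x)$ and triangularise. All eigenvalues $\lambda$ satisfy $|\lambda-1|<1$, since $(x-1)^n\to0$. It follows that $\varepsilon(\det M(x))=1$ and
$$\log\det M(x)=\operatorname{Tr}M(\log x)=\beta_H(\ell(x)).$$
Finally, each $\log\theta_H$ is a homomorphism and the $\beta_H$ are jointly injective, so $\ell$ is a homomorphism. ∎

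For abelian $p$-groups $B\le A$, Lemma 1 says that the norm from $\mathbb Z_p[A]$ to $\mathbb Z_p[B]$ satisfies
$$\varepsilon(\mathrm{nr}\,x)=\varepsilon(x),\qquad\log(\mathrm{nr}\,x)=\mathrm{tr}(\log x),\qquad\text{where }\ \mathrm{tr}\sum_{g\in A}c_gg=[A:B]\sum_{g\in B}c_gg.\tag{4}$$

## 3. What the conditions say

**Proposition 2.** *Let $G\neq1$. A tuple $(x_H)$ lies in $\Psi^G$ if and only if $\varepsilon(x_H)$ is independent of $H$ and there is $y\in V$ such that*
$$\log x_H=\beta_H(y)\ \text{ for all }H\le G,\qquad Dy\in V_0.$$

By (3), the last condition is the congruence
$$\sum_{g^p=h}y(g)\equiv p\,y(h)\pmod{p\,|C_G(h)|\,\mathbb Z_p}\qquad(h\in G).$$

*Proof.* **Condition (M3).** By (4), $\varepsilon(\alpha_Q(x_Q))=1$ for $Q\ne1$. Hence $\varepsilon(r_H)=\varepsilon(x_H)/\varepsilon(x_1)$, and (M3) says exactly that $\varepsilon(x_H)$ is independent of $H$. Assume this from now on, and put $a_H=\log x_H$.

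**Conditions (M1) and (M2).** By (2) and (4), these are equivalent to
$$\mathrm{tr}(a_{H'})=\pi(a_H),\qquad a_{gHg^{-1}}=ga_Hg^{-1}.\tag{5}$$
Every family $(\beta_H(y))_H$ satisfies (5). Indeed, both sides of the first equation equal $|H|^{-1}\sum_{h\in H}y(h)\,h[H',H']$, and the second holds because $y$ is a class function.

Conversely, assume (5). Define $y(g)$ to be the order of $g$ times the coefficient of $g$ in $a_{\langle g\rangle}$. This is a class function, by the second equation. We show by induction on $|H|$ that $d_H=a_H-\beta_H(y)$ is zero.

Let $h\in H$. If $h$ generates $H$, the coefficient of $h$ in $d_H$ vanishes by the definition of $y$. Otherwise $h$ lies in a maximal subgroup $K$ of $H$, which has index $p$ and contains $[H,H]$. Then $\mathrm{tr}(d_H)=\pi(d_K)=0$, so the coefficient of $\bar h$ in $d_H$ vanishes again.

Thus (M1) and (M2) say exactly that $a_H=\beta_H(y)$ for some $y\in V$ and all $H$. Assume this too.

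**Condition (M4).** For every cyclic $Q$,
$$|Q^p|\,\log\alpha_Q(x_Q)=\sum_{g:\ \langle g\rangle=Q}y(g)\,g.$$
This is immediate for $Q=1$. For $Q\ne1$ it follows from $\log\alpha_Q(x_Q)=pa_Q-\mathrm{tr}(a_Q)$, since the generators of $Q$ are the elements outside $Q^p$. Each $g\in G$ generates exactly one $Q$, so
$$\log r_P=p\sum_{h\in P}y(h)\,h-\sum_{g:\ g^p\in P}y(g)\,g^p=p|P|\,\beta_P(Dy).$$

The module $S=p^{-1}|P|\,T_P$ lies in $\mathbb Z_p[P]$ and is closed under multiplication. For $P=1$ this uses $T_1=|G|\mathbb Z_p$ and $G\ne1$. By (1) and (2), condition (M4) for $P$ is therefore equivalent to $\log r_P\in p|P|T_P$, that is, to $\beta_P(Dy)\in T_P$.

Put $N=N_G(P)$. The module $T_P$ is spanned by the elements
$$\sum_{s\in N/P}shs^{-1}=\frac{|C_N(h)|}{|P|}\cdot(\text{sum of the $N$-orbit of }h),\qquad h\in P.$$
Since $Dy$ is constant on $N$-orbits,
$$\beta_P(Dy)\in T_P\iff (Dy)(h)\in|C_N(h)|\,\mathbb Z_p\ \text{ for all }h\in P.$$
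Now $C_N(h)\le C_G(h)$, with equality when $P=\langle h\rangle$. So these conditions hold for all $P$ if and only if $(Dy)(h)\in|C_G(h)|\mathbb Z_p$ for all $h\in G$. By (3), this means $Dy\in V_0$. ∎

## 4. The image and kernel of $\ell$

**Lemma 3.** *For every $x\in\Lambda^\times$, we have $D\ell(x)\in V_0$.*

*Proof.* We may assume $x=1-a$ with $a\in J$. The map $D\ell$ is continuous, $V_0$ is closed, and elements with non-negative integer coefficients are dense in $J$. So we may assume $a=g_1+\dots+g_m$ with $g_i\in G$, repetitions allowed.

For a word $w=i_1\cdots i_n$ in the letters $1,\dots,m$, put $[w]=[g_{i_1}\cdots g_{i_n}]$. Then
$$-\ell(x)=\sum_{n\ge1}\frac1n\sum_{|w|=n}[w].$$
The operator $\varphi/p$ sends the term $[w]/n$ to the term $[w^p]/(pn)$, where $w^p$ is $w$ repeated $p$ times. Hence $-D\ell(x)$ is the same series with all words of the form $w^p$ deleted.

The group $\mathbb Z/n$ rotates the words of length $n$ without changing $[w]$. The deleted words are exactly those whose stabiliser has order divisible by $p$. A remaining orbit therefore has $n/d$ elements with $p\nmid d$, and contributes $[w]/d\in V_0$. ∎

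**Lemma 4.** *Let $y\in V$. Suppose that $Dy\in V_0$ and that the image of $y$ in $\mathbb Q_p[G^{ab}]$ is the logarithm of a unit of $\mathbb Z_p[G^{ab}]$. Then $y\in\ell(\Lambda^\times)$.*

*Proof.* We use induction on $|G|$. If $G$ is abelian, the conclusion is part of the hypothesis.

Otherwise, choose a non-central element $a$ of the second centre of $G$, and $b\in G$ not commuting with $a$. Then $aba^{-1}=z_0b$ with $z_0\ne1$ central, and $a^kba^{-k}=z_0^kb$ for all $k$. Let $z$ be a power of $z_0$ of order $p$. Then $z$ is central, $z\in[G,G]$, and
$$[(1-z)b]=0.\tag{6}$$

The group $\bar G=G/\langle z\rangle$ has the same abelianisation as $G$, so the image of $y$ in $\mathbb Q_p[\mathrm{Conj}\,\bar G]$ satisfies the hypotheses for $\bar G$. By induction it equals $\ell(\bar x)$ for a unit $\bar x$. Any lift $x\in\Lambda$ of $\bar x$ is a unit. Put $y'=y-\ell(x)$. It suffices to show that $y'\in\ell(\Lambda^\times)$.

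The image of $y'$ in $\mathbb Q_p[\mathrm{Conj}\,\bar G]$ is zero. Since $(gz)^p=g^p$, the map $\varphi:V\to V$ factors through that space, so $\varphi y'=0$. By Lemma 3,
$$y'=Dy'=Dy-D\ell(x)\in V_0.$$
The kernel of $V_0\to\mathbb Z_p[\mathrm{Conj}\,\bar G]$ is spanned by the differences $[g]-[zg]$. So $y'=[tc]$ with $t=1-z$ and $c\in\Lambda$. By (6), we may subtract a scalar multiple of $b$ from $c$ and assume $c\in J$.

Multiplying the congruence $t^{p-1}\equiv1+z+\dots+z^{p-1}\pmod p$ by $t$ gives $t^p\in pt\Lambda$. As $v_p(n!)\le\lfloor(n-1)/(p-1)\rfloor$, it follows that $t^n/n!\in\Lambda$ for all $n\geq1$. Since $t$ is central and $c\in J$, the series
$$e=\exp(tc)=\sum_{n\ge0}\frac{t^n}{n!}\,c^n$$
converges in $1+J$. We have $e^{p^2}=\exp(p^2tc)$, so $\log e=tc$ by (1). Thus $\ell(e)=y'$. ∎

**Lemma 5.** *If $x\in1+J$ and $\ell(x)=0$, then the class of $x$ in $K_1(\Lambda)$ has $p$-power order.*

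*Proof.* Replacing $x$ by some $x^{p^k}$, we may assume $x\in1+p^2\Lambda$. We show that $x$ is then a product of commutators. Fix an ordering of $G$. For a family $v=(v_g)_{g\in G}$ in $1+p\Lambda$, put
$$\kappa(v)=\prod_{g\in G}g\,v_g\,g^{-1}v_g^{-1}.$$

Suppose $x=\kappa(v)(1+p^na)$ with $a\in\Lambda$ and $n\ge2$. This holds for $n=2$ with all $v_g=1$. Since $\ell$ is a homomorphism,
$$0=\ell(1+p^na)\equiv p^n[a]\pmod{p^{n+1}V_0}.$$
So $[a]\in pV_0$, which means that $a\equiv\sum_g(ga_gg^{-1}-a_g)\pmod{p\Lambda}$ for some $a_g\in\Lambda$. Put $v'_g=v_g(1+p^na_g)$. Modulo $p^{n+1}$, elements of $1+p^n\Lambda$ commute with elements of $1+p\Lambda$. Hence
$$\kappa(v')\equiv\kappa(v)(1+p^na)=x\pmod{p^{n+1}\Lambda}.$$
Iterating gives a convergent sequence of families, whose limit $v$ satisfies $\kappa(v)=x$. ∎

## 5. Proof of the Theorem

If $G=1$, then $\tilde\theta$ is the identity, (M1) and (M2) hold trivially, and (M3) and (M4) are Fermat's little theorem. Let $G\ne1$, and recall that every class in $K_1(\Lambda)$ is represented by a unit.

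*The image lies in $\Psi^G$.* Let $x\in\Lambda^\times$. By Lemmas 1 and 3, the tuple $\tilde\theta(x)$ satisfies the criterion of Proposition 2 with $y=\ell(x)$.

*Surjectivity.* Let $(x_H)\in\Psi^G$, and take $y$ as in Proposition 2. Its image in $\mathbb Q_p[G^{ab}]$ is $\beta_G(y)=\log x_G$. By Lemma 4, $y=\ell(x)$ for some unit $x$. Multiply $x$ by an element of $\mu_{p-1}$ so that $\varepsilon(x)$ is the common value of the $\varepsilon(x_H)$. By Lemma 1, $\theta_H(x)$ and $x_H$ have the same image under $(\varepsilon,\log)$ for every $H$. By (2), $\tilde\theta(x)=(x_H)$.

*Injectivity.* Let $x\in\Lambda^\times$ with $\tilde\theta(x)=1$. By Lemma 1, $\varepsilon(x)=1$ and $\beta_H(\ell(x))=0$ for all $H$. So $\ell(x)=0$, and $x$ is trivial in $\tilde K_1(\Lambda)$ by Lemma 5. ∎

**Remark (the reading of (M4)).** The paper [K1] does not specify how to read congruences in $\tilde K_1$. We check that our convention loses nothing. Let $G\ne1$, assume (M1)–(M3), and choose units representing the $x_H$.

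We have $x_P^{|P|}\equiv\varepsilon(x_P)\pmod p$. For $Q\ne1$, each twist of $x_Q$ is congruent to $x_Q$ modulo $1-\zeta_p$, where $\zeta_p$ is a primitive $p$-th root of unity. So $\alpha_Q(x_Q)\equiv1\pmod p$, and hence $r_P\equiv1\pmod p$.

If $p=2$, then $x_P^{2|P|}$ and the factors of $u_P$ with $|Q|\ge4$ are $1$ modulo $4$. So $r_P\equiv u_1^{-1}\pmod4$ for every $P$, where $u_1\in\mathbb Z_2^\times$. We choose the sign of $x_1$ so that $u_1\equiv1\pmod 4$.

For every $p$, the unit $r_P$ now lies in $1+2p\mathbb Z_p[P]$. This group is torsion-free and contains $1+p|P|T_P$. So (M4) holds if and only if $r_P$ itself lies in $1+p|P|T_P$.

The ratio of $x_P^{p|P|}$ to any of its $N_G(P)$-conjugates lies in the same torsion-free group, and it is torsion by (M2). So $x_P^{p|P|}$ is an invariant unit. As $T_P$ is an ideal in the ring of invariants, (M4) is equivalent to
$$x_P^{p|P|}-u_P\in p|P|T_P\quad\text{for all }P.$$
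This equivalence holds for arbitrary representatives when $p$ is odd, and after the one choice of sign when $p=2$.
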